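\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\Bry}{Bry}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Steady solitons and ancient flows without a curvature sign]{Geometry of cylindrical steady solitons and ancient Ricci flows without a curvature sign}
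\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady solitons and ancient Ricci flows of bounded curvature whose tangent flow at infinity is a round cylinder $\R^k\times\sph^{n-k}$. We assume no sign on the curvature and no symmetry. In dimension four, a steady soliton with tangent flow $\R^2\times\sph^2$ is either exponentially asymptotic to $\Bry^3\times\R$, or has proper potential and curvature decaying at the sharp rate $\log r/r$. In all dimensions, an ancient flow with dominant quadratic mode is asymptotic to its model oval up to the scale of the tips, and is compact if that mode has full rank.
\end{abstract}

\maketitle

\section{Introduction and main results}

A gradient steady Ricci soliton is a complete Riemannian manifold $(M^n,g)$ with a function $f$ such that
\begin{equation}\label{eq:soliton}
\Ric=\nabla^2f .
\end{equation}
If $\psi_t$ is the flow of $-\nabla f$, then $g(t)=\psi_t^*g$ solves the Ricci flow for all time. Such flows are models for Type~II singularities. When $g$ is not Ricci-flat we scale it so that $R+|\nabla f|^2=1$.

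Besides the Bryant soliton $\Bry^4$, dimension four has the noncollapsed, positively curved solitons of Lai \cite{Lai24}, whose tangent flow at infinity is $\R^2\times\sph^2$. Their geometry was studied in \cite{MMS26,HS26}. Han, Hebbar and \v{S}e\v{s}um \cite{HHS26} proved curvature decay, and found the sharp curvature, diameter and volume asymptotics, for noncollapsed solitons with $\sec\ge0$, $\Ric>0$, a critical point of $f$, and $\Z_2\times O(3)$ symmetry. Building on Fang \cite{Fang26}, Deng \cite{Deng26} then classified the noncollapsed $4d$ steady solitons with $\sec\ge0$. Li, Qu, Song and Wu \cite{LQSW26} classified the $4d$ $\kappa$-solutions.

All of these results assume nonnegative curvature. There is no Hamilton--Ivey estimate in dimensions $n\ge4$, so this assumption is not available for singularity models. Haslhofer \cite[Conjecture~1.7]{Has24} conjectured that in dimension four a cylindrical tangent flow at infinity is enough. Two results in this direction are known. Chan and Lai \cite{CL26} proved that a steady soliton with tangent flow $\R\times\sph^{n-1}$ is the Bryant soliton. Bamler and Lai \cite{BL26} attached an invariant $\Q=(q_1,\dots,q_k)$, with $q_i\ge0$, to every ancient flow with tangent flow $\R^k\times\sph^{n-k}$. If $\Q=0$, the flow is the cylinder or is exponentially asymptotic to $\Bry^{n-k+1}\times\R^{k-1}$. If $\Q\ne0$, they describe the flow at time $t$ on a central ball of radius $A\sqrt{|t|\log\log|t|}$. The edges of the expected models are much farther away, at distance of order $\sqrt{|t|\log|t|}$.

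In this paper we determine the global geometry when $\Q\neq0$. Our first result removes the curvature sign, the critical point and the symmetry from the decay, diameter and volume statements of \cite{HHS26}.

\begin{theorem}[Curvature decay]\label{thm:4d}
Let $(M^4,g,f)$ be a connected gradient steady soliton with bounded curvature whose tangent flow at infinity is $\R^2\times\sph^2$. Fix $p_0\in M$. If $\Q=0$, then $R$ does not tend to zero at infinity. If $\Q\ne0$, then $f$ is proper, $|\Rm|\to0$ at infinity, and the following hold.
\begin{enumerate}
\item $f(x)/d(x,p_0)\to1$ as $x\to\infty$, and $\max_{\{f=s\}}R=(1+o(1))\,(\log s)/s$.
\item The asymptotic cone is a ray. For large $s$ the level set $\{f=s\}$ is a $3$-sphere of intrinsic diameter $(4+o(1))\sqrt{s\log s}$, and
\[
\Vol B(p_0,s)=\frac{128\pi}{15}(1+o(1))\,s^{5/2}\sqrt{\log s}.
\]
\item If $x_j\to\infty$, a subsequence of $(M,R(x_j)g,x_j)$ converges smoothly to $\R^2\times\sph^2$ or to $\Bry^3\times\R$.
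\end{enumerate}
\end{theorem}

Four-dimensional steady singularity models have bounded curvature \cite{CFSZ20}. So the theorem applies to every such model with this tangent flow. Either the model is exponentially asymptotic to $\Bry^3\times\R$, or it has the asymptotic geometry of Lai's solitons. In particular, it is never a wing whose curvature stays bounded below along two edges and whose potential is proper.

The other results hold in all dimensions. Let $\rank\Q$ be the number of nonzero entries of $\Q$. If $r=\rank\Q\ge1$, there is a \emph{model} $\kappa$-solution $(O\times\R^{k-r},\tg(t))$ with the same invariant, where $O$ is a compact ancient oval \cite{BL26}. Asymptotically $(n,k)$-cylindrical flows are defined in Section~\ref{sec:setting}.

\begin{theorem}[Compactness]\label{thm:compact}
Let $(M^n,g(t))$ be an asymptotically $(n,k)$-cylindrical ancient flow with $\rank\Q=k$. Then $M$ is compact, and as $t\to-\infty$,
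\[
\Vol(M,g(t))=(1+o(1))\Vol(O,\tg(t))\asymp|t|^{n/2}(\log|t|)^{k/2}.
\]
\end{theorem}

For $4d$ $\kappa$-solutions, compactness was proved in \cite{LQSW26}. For noncollapsed mean curvature flows in $\R^4$ it is due to Du and Haslhofer \cite{DH24}. Both proofs use convexity.

\begin{theorem}[Asymptotic geometry]\label{thm:steady}
Let $(M^n,g,f)$ be a gradient steady soliton whose flow is asymptotically $(n,k)$-cylindrical, with $k\ge2$. Then $\rank\Q\le k-1$. If $\rank\Q=k-1$, then $f$ is proper, $f(x)/d(x,p_0)\to1$, the asymptotic cone is a ray, and
\[
\Vol B(p_0,s)=(1+o(1))\int_0^s\Vol(O,\tg(-a))\,da\asymp s^{(n+1)/2}(\log s)^{(k-1)/2}.
\]
If in addition $\Ric\ge0$, then $R\to0$ at infinity.
\end{theorem}

All three theorems rest on the following counterpart, for $\Q\ne0$, of the exponential Bryant asymptotics of \cite{BL26}. Let $F$ be the radius of the $\sph^{n-k}$-orbits of the model, and let $o$ be a point where $F$ is maximal. Put
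\[
\sigma(t)=\sqrt{|t|/\log|t|}.
\]
This is the scale of the tips.

\begin{theorem}[Asymptotics up to the tips]\label{thm:necks}
Let $(M^n,g(t))$ be asymptotically $(n,k)$-cylindrical with $\Q\neq0$. There are $c,Y_1>0$ with the following property. For every $A\ge1$ and all large $T$ there is an embedding $\Phi_T:B_{\tg(-T)}(o,A\sqrt T)\to M$ such that $g^*=\Phi_T^*g$ satisfies
\begin{equation}\label{eq:main}
|g^*-\tg|+F|\tilde\nabla g^*|+F^2|\Rm_{g^*}-\Rm_{\tg}|+F^3|\nabla\Rm_{g^*}-\tilde\nabla\Rm_{\tg}|
\le e^{-cF^2/\sigma^2}+(\log T)^{-A}
\end{equation}
at every point $(x,t)$ with $-T\le t\le-T(\log T)^{-3}$ and $F(x,t)\ge Y_1\sigma(t)$.
\end{theorem}

For $|t|\le T/\log T$ and large $A$, the ball contains the entire region $\{F\ge Y_1\sigma\}$ of $O$; see Lemma~\ref{lem:worldline}. Asymptotics of this range were known for nonnegatively curved solutions \cite{ABDS22,DDSZ26,MMS26,HHS26,Deng26}.

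We do not prove Haslhofer's conjecture. In Theorem~\ref{thm:4d} a compact part of $M$ is not identified. In Theorems~\ref{thm:compact} and~\ref{thm:steady} we control the volume and the scalar curvature of the caps from one side, but not their shape.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:setting} records the results we use. In Section~\ref{sec:model} we show that the necks of the model are long. The slope estimate there uses Brendle's barriers \cite{Bre20,BN23}, as in \cite{ABDS22}, and a logarithmic Sobolev inequality to start the comparison at $t=-\infty$. In Section~\ref{sec:necks} we prove Theorem~\ref{thm:necks}. Every worldline in the neck region leaves the central ball and reaches the tips within $O(\log\log T)$ parabolic steps. A local form of Kotschwar's energy estimate \cite{Kot14}, proved in Appendix~\ref{app}, loses only a constant factor at each step.

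The main issue is then that, without a curvature sign, nothing obvious prevents a large region from being attached beyond the tips. In Section~\ref{sec:caps} we exclude this with the inequality $(\partial_t-\Delta)R^{-1}\le-2/n$ and the concentration of heat kernels, and prove Theorem~\ref{thm:compact}. Section~\ref{sec:solitons} treats steady solitons.

\section{Setting and Preliminaries}\label{sec:setting}

Let $k\ge1$, $m=n-k\ge2$ and $c_m=2(m-1)$, and write $\Box=\partial_t-\Delta$. An ancient Ricci flow $(M^n,g(t))$ is \emph{asymptotically $(n,k)$-cylindrical} if it is complete and connected, has bounded curvature on compact time intervals, and for some $p_0\in M$ the manifolds $(M,|t|^{-1}g(t),p_0)$ converge smoothly to $(\R^k\times\sph^m,g_{\R^k}+c_mg_{\sph^m})$ as $t\to-\infty$. Equivalently, its tangent flow at infinity is this cylinder \cite[Theorem~1.10 and Lemma~6.38]{BL26}. A point is the center of an \emph{$\varepsilon$-neck at scale $a$} if $a^{-2}g$, based at that point, is $\varepsilon$-close to this cylinder.

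We only consider sufficiently negative times. The constants $c,C>0$ may depend on the flow, but not on $t$ or $T$.

\subsection{The results of Bamler and Lai}
We use the following facts from \cite{BL26}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} (Theorems 1.3 and 1.5.) If $\Q=0$ and the flow is not the shrinking cylinder, then after scaling, the complement of a bounded neighborhood of the axis in $\Bry^{m+1}\times\R^{k-1}$ embeds in $M$. The difference of the metrics decays exponentially, with all derivatives, in the distance to the axis.
\item\label{B2} (Theorem 1.7.) Every $\Q$ of rank $r\ge1$ is the invariant of a $\kappa$-solution $(O\times\R^{k-r},\tg(t))_{t<0}$. Here $O=\sph^{m+r}$, and $\tg$ is invariant under the standard action of $\Z_2^r\times SO(m+1)$.
\item\label{B3} (Theorem 1.1 and Section 8; see \cite[(2.1)--(2.2)]{LQSW26} for $n=4$.) In suitable cylindrical coordinates $\xi\in\R^r$ for $|t|^{-1}\tg(t)$ on $O$, the orbit radius satisfies
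\[
\frac{F^2}{c_m|t|}=1-\beta\,\frac{|\xi|^2-2r}{\log|t|}+o\Big(\frac1{\log|t|}\Big),\qquad\beta>0,
\]
smoothly on compact sets.
\item\label{B4} (Theorem 1.6, after composing the two charts.) Let $M$ and the model have the same $\Q$. For every $A$ and all large $T$, there is an embedding $\Phi_T$ of $B_{\tg(-T)}(o,A\sqrt{T\log\log T})$ into $M$ such that $\Phi_T^*g(-T)$ is $(\log T)^{-A}$-close to $\tg(-T)$ in $C^5$ at scale $\sqrt T$. Moreover $p_0\in\Phi_T(B_{\tg(-T)}(o,C\sqrt T))$.
\item\label{B5} (Theorem 1.9.) For every $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that $(p_\pm,-T_\pm)$, with $T_+<T_-$, are centers of $\delta$-necks at scales $\sqrt{T_\pm}$, and that $(p_-,-T_-)$ is an $H_n$-center of $(p_+,-T_+)$. Then $(p_+,t)$ is the center of an $\varepsilon$-neck at scale $\sqrt{|t|}$ for all $t\in[-T_-,-T_+]$.
\end{enumerate}

\subsection{Heat kernels}
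We have $R>0$ by \cite{Chen09} and the strong maximum principle. From $\Box R=2|\Ric|^2$ we obtain
\begin{equation}\label{eq:invR}
\Box R^{-1}\le-2/n .
\end{equation}
Let $\nu_{p,t;s}=K(p,t;\cdot,s)\,d\mu_s$ be the conjugate heat kernel measures. Since $R>0$,
\begin{equation}\label{eq:mass}
\int_MK(p,t;q,s)\,d\mu_t(p)\le1 .
\end{equation}
The heat flow preserves Lipschitz bounds. By \cite{HN14,Bam20a}, $\nu=\nu_{p,t;s}$ satisfies
\begin{gather}
\int w^2\log\frac{w^2}{\int w^2d\nu}\,d\nu\le4(t-s)\int|\nabla w|^2d\nu,\label{eq:LS}\\
\nu\Big(\Big|\chi-\int\chi\,d\nu\Big|\ge a\Big)\le2e^{-a^2/4(t-s)}\quad\text{if }|\nabla\chi|\le1.\label{eq:conc}
\end{gather}
The pointed Nash entropies are bounded below by the entropy of the cylinder, so the flow is $\kappa$-noncollapsed \cite{Bam20a,MZ21}. We use Duhamel's inequality for nonnegative functions of polynomial growth without comment. Put
\[
D(p,t)^2=|t|+d_t(p,p_0)^2 .
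\]

\begin{lemma}\label{lem:center}
For $s\le2t$ we have $\int d_s(\cdot,p_0)\,d\nu_{p,t;s}\le d_t(p,p_0)+C\sqrt{|s|}$. Moreover $R^{-1}\le CD^2$.
\end{lemma}

\begin{proof}
Join $(p_0,t)$ to a point of $B_s(p_0,\sqrt{|s|})$ by staying at $p_0$ until time $s/2$ and then moving inside the neck. The reduced length of this path is bounded. Perelman's lower bound for $K$ gives $\nu_{p_0,t;s}(B_s(p_0,\sqrt{|s|}))\ge c$. The first claim follows for $p=p_0$ from \eqref{eq:conc}, and for general $p$ from the Lipschitz bound.

Now take $s=-2D(p,t)^2$. Half of the mass of $\nu_{p,t;s}$ lies in $B_s(p_0,C\sqrt{|s|})$, where $R\ge c/|s|$. Hence $R(p,t)\ge\int R\,d\nu_{p,t;s}\ge c/|s|$.
\end{proof}

\section{Geometry of the model ovals}\label{sec:model}

In this section we work on $O$. Away from the fixed points of $SO(m+1)$, the metric is a warped product $g_B+F^2g_{\sph^m}$ over an $r$-dimensional base. Since $\sec\ge0$, the function $F$ is concave on the base and $u:=|\nabla F|^2\le1$. The maximum of $F$ is attained on the orbit fixed by $\Z_2^r$, and we choose $o$ on it. By concavity and \ref{B3},
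\begin{equation}\label{eq:Fmax}
F(o,t)^2=c_m|t|\big(1+O(1/\log|t|)\big).
\end{equation}
The Ricci flow equation and the Bochner formula give
\begin{align}
\partial_tF&=\Delta_BF-(m-1)(1-u)/F,\label{eq:F}\\
\partial_tu&=\Delta_Bu-2|\nabla^2F|^2+(m-2)\langle\nabla F,\nabla u\rangle/F+c_mu(1-u)/F^2.\label{eq:u}
\end{align}

\begin{lemma}\label{lem:slope}
$F|\nabla F|\le C\sigma(t)$ on $O$.
\end{lemma}

\begin{proof}
By \cite[Section~2]{Bre20} for $m=2$ and \cite[Section~2]{BN23} for $m\ge3$, there are $r_*,c_*>0$ and, for all large $a$, positive $C^1$, piecewise $C^2$ functions $\psi_a$ on $[r_*/a,1+c_*a^{-2}]$ with the following properties. We have $\psi_a(r_*/a)>1$ and $\psi_a(s)\le Ca^{-2}s^{-2}$. The function $\Psi(F,t)=\psi_a(F/\sqrt{c_m|t|})$ satisfies
\begin{equation}\label{eq:barrier}
\Psi_t\ge\Psi\Psi''-\tfrac12\Psi'^2+(m-1-\Psi)\Psi'/F+c_m\Psi(1-\Psi)/F^2 .
\end{equation}

Fix $t_*$ and put $a^2=c\log|t_*|$. If $c$ is small, \eqref{eq:Fmax} shows that $F\le(1+c_*a^{-2})\sqrt{c_m|t|}$ for all $t\le t_*$. Set $w=(u-\Psi)_+$ where $\Psi$ is defined, and $w=0$ elsewhere. This function is Lipschitz, because $u\le1$. On $\{w>0\}$, \eqref{eq:F} and \eqref{eq:u} give
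\[
(\partial_t-\Delta_B)w=-2|\nabla^2F|^2+\frac{(m-2)\langle\nabla F,\nabla w\rangle}F
+u\Psi''+\frac{(m-1-u)\Psi'}F+\frac{c_mu(1-u)}{F^2}-\Psi_t .
\]
On this set $u\ge\min\psi_a>0$, and
\[
2|\nabla^2F|^2\ge\frac{|\nabla u|^2}{2u}\ge\frac12\Psi'^2-\frac{|\Psi'||\nabla w|}{\sqrt u}.
\]
Together with \eqref{eq:barrier}, this shows that, weakly on $O$,
\[
\Box w\le C_a\big(|t|^{-1/2}|\nabla w|+|t|^{-1}w\big).
\]
Let $\nu_t=\nu_{o,t_*;t}$ and $I(t)=\int w^2d\nu_t\le1$. Then
\begin{equation}\label{eq:I}
I'\le-\int|\nabla w|^2d\nu_t+C_a'|t|^{-1}I .
\end{equation}

On balls of radius $C\sqrt{|t|}$ about $o$ we have $u\to0$ as $t\to-\infty$. By Lemma~\ref{lem:center}, $\delta(t):=\nu_t(\{w>0\})\to0$. Jensen's inequality and \eqref{eq:LS} give
\[
I\log(1/\delta)\le4|t|\int|\nabla w|^2d\nu_t .
\]
So $I'\le-I/|t|$ for very negative $t$. Then $I/|t|$ is nonincreasing and tends to zero at $-\infty$, so it vanishes for very negative $t$. By \eqref{eq:I}, $w=0$ up to time $t_*$. At time $t_*$ we obtain $F^2u\le C|t_*|a^{-2}$ where $\Psi$ is defined. Elsewhere the same bound follows from $u\le1$.
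\end{proof}

\begin{lemma}\label{lem:modelneck}
For every $\varepsilon>0$ there is $Y$ such that, for very negative $t$, every point with $F\ge Y\sigma(t)$ is the center of an $\varepsilon$-neck at scale $F/\sqrt{c_m}$. The orbits correspond to the sphere factor.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(x_j,t_j)$ with $t_j\to-\infty$ and $F/\sigma\to\infty$. The superlevel sets of $F$ are connected, and $F^2R\to m(m-1)$ at $o$. After moving $x_j$ toward $o$, we may therefore assume that $F^2R\le2m(m-1)$ at $(x_j,t_j)$. Rescale the flows by $F(x_j,t_j)^{-2}$. Perelman's curvature bound at bounded distance and the Harnack inequality \cite{Per02,KL08} give a complete ancient limit with $\Rm\ge0$. By Lemma~\ref{lem:slope}, $F$ is constant in space on the limit. So the limit is the product of an ancient flow $B'$ and a shrinking round $\sph^m$.

Let $\Theta$ be the Gaussian density of $\sph^m$. Every reduced volume of $O$ is at least $\Theta$, since the asymptotic soliton of $O$ is the cylinder. This inequality passes to the limit, by the uniform Gaussian bounds for reduced distances on $\kappa$-solutions. Reduced volume is multiplicative, and that of the sphere factor tends to $\Theta$. Hence $B'$ has asymptotic reduced volume $1$. By Yokota's theorem \cite{Yok09}, which only requires a lower Ricci bound, $B'=\R^r$. This is a contradiction.
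\end{proof}

Fix $Y_0$ so large that on $\{F\ge Y_0\sigma\}$ we have
\begin{equation}\label{eq:neck}
1\le-\partial_tF^2\le2c_m,\qquad\Big|\frac{F^2R}{m(m-1)}-1\Big|\le\frac1{100},\qquad
F^{2+i}|\nabla^i\Rm|\le C\quad(i\le2).
\end{equation}

\begin{lemma}\label{lem:worldline}
Suppose that $F(x,t_*)\ge Y_0\sigma(t_*)$. Then for all $t\le t_*$ we have $F(x,t)\ge Y_0\sigma(t)$ and
\begin{equation}\label{eq:L}
\frac{F(x,t)^2}{\sigma(t)^2}\ge c\min\Big\{\frac{F(x,t)^2}{\sigma(t_*)^2},\ \log|t_*|\Big\}.
\end{equation}
If $T(\log T)^{-3}\le|t_*|\le2T/\log T$, then $d_{-T}(x,o)\le C\sqrt T$.
\end{lemma}

\begin{proof}
Since $|\partial_t\sigma^2|\le1/\log|t|$, the first claim follows from \eqref{eq:neck}. Thus $F(x,t)^2\ge\sigma(t_*)^2+t_*-t$. In particular $|t|\le|t_*|+F(x,t)^2$, which gives \eqref{eq:L}.

For the last claim, Lemma~\ref{lem:slope} gives
\[
\int_{-T}^{t_*}u(x,t)\,dt\le\frac C{\log T}\int_{-T}^{t_*}\frac{|t|\,dt}{\sigma(t_*)^2+t_*-t}\le\frac{CT}{\log T}.
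\]
By \eqref{eq:F} and concavity, $-\partial_tF^2\ge c_m(1-u)$. Hence $F(x,-T)^2\ge c_mT(1-C/\log T)$. By \ref{B3} and concavity, this can only hold within distance $C\sqrt T$ of $o$.
\end{proof}

\begin{lemma}\label{lem:volume}
Put $\ell(t)=\sqrt{|t|\log|t|}$. Then
\[
\diam O\le C\ell,\qquad\Vol\{F\le a\}\le Ca^m\ell^r,\qquad\Vol O\asymp|t|^{m/2}\ell^r .
\]
\end{lemma}

\begin{proof}
Let $T=\ell(t)^2$. Distances decrease in time, so Lemma~\ref{lem:worldline} gives $\{F\ge Y_0\sigma\}\subset B_t(o,C\sqrt T)$. By concavity, this set contains the midpoint of every minimizing geodesic from $o$ in the base. This proves the diameter bound. The base is an Alexandrov space of nonnegative curvature, so its volume is at most $C\ell^r$. This gives the two upper bounds for volumes.

For the lower bound, let $U=B_{-T}(o,c\sqrt T)$ with $c$ small. By Lemma~\ref{lem:slope} and \eqref{eq:Fmax}, $F^2\ge|t'|$ on $U$ for all $t'\in[-T,t]$. By Lemma~\ref{lem:modelneck}, for any $\varepsilon>0$ and very negative $t$, the Ricci curvature in horizontal directions is at most $\varepsilon/|t'|$ within distance $\sqrt{|t'|/\varepsilon}$ of $U$. The proof of \cite[Lemma~8.3(b)]{Per02} shows that distances between orbits in $U$ decrease at rate at most $C\sqrt{\varepsilon/|t'|}$. So they change by $o(\sqrt T)$ on $[-T,t]$.

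Therefore every limit of the bases at time $t$, rescaled by $T^{-1}$, contains an isometric copy of a Euclidean $r$-ball. By the continuity of volume \cite{BGP92} and volume comparison, the ball of radius $c\sqrt T$ about $o$ in the base has volume at least $cT^{r/2}$. On this ball $F^2\ge|t|$.
\end{proof}

\section{Propagation of the asymptotics to the tips}\label{sec:necks}

For two flows $g,\tg$ on the same domain, put
\[
h=g-\tg,\qquad\Gamma=\nabla-\tilde\nabla,\qquad Z=(\Rm-\widetilde{\Rm},\ \nabla\Rm-\tilde\nabla\widetilde{\Rm}),\qquad
\dd=|h|^2+|\Gamma|^2+|Z|^2 .
\]
The next lemma is proved in Appendix~\ref{app}. Balls in it are taken with respect to $\tg(0)$.

\begin{lemma}\label{lem:step}
Given $n$ and $K_0$, there are $\theta,\varepsilon_0,\gamma_0>0$ and $K,\Lambda\ge2K_0$ with the following property. The constant $\theta$ can be taken as small as we wish.

Let $g(t)$ and $\tg(t)$, $t\in[0,\theta']$, with $\theta'\le\theta$, be complete Ricci flows with bounded curvature, and let $\Ric_{\tg}\ge0$. Identify $U=B(x,G)$, where $G\ge10$, with a subset of the first manifold by an embedding. Assume that:
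\begin{itemize}
\item $|\tilde\nabla^i\widetilde{\Rm}|\le K_0$ on $U\times[0,\theta']$ for $i\le2$, and unit balls centered in $U$ have volume at least $K_0^{-1}$;
\item on $U$ at time $0$ we have $\dd\le P^2\le\varepsilon_0$ and $|\nabla^i\Rm|\le K$ for $i\le2$, and $\int_{B(y,1)\cap U}\dd\le E$ for all $y$.
\end{itemize}
Then, with $E'=E+e^{-\gamma_0G^2}$, at time $\theta'$ we have
\[
\int_{B(x,2)}\dd\le\Lambda E',\qquad\sqrt{\dd(x)}\le\Lambda\big(P+E'^{1/(n+2)}\big).
\]
If $\theta'\ge\theta/2$, or if the initial derivative bounds hold with $2K_0$ in place of $K$, then also $|\nabla^i\Rm|(x,\theta')\le K$ for $i\le2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:necks}]
Let $\Phi_T$ be given by \ref{B4} with a constant $A''\gg A'\gg A$, and use it to identify its domain with a subset of $M$. Fix $(x,t_0)$ as in the theorem. Define times $t_0>t_1>\dots>t_J=-T$ by
\[
t_j-t_{j+1}=\theta F_j^2,\qquad F_j=F(x,t_j),
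\]
where the last step may be shorter. Here $\theta$ comes from Lemma~\ref{lem:step}, with $K_0$ determined by \eqref{eq:neck}. For $j<J-1$, \eqref{eq:neck} gives $(1+\theta)F_j^2\le F_{j+1}^2\le2F_j^2$. Since $F_0^2\ge T(\log T)^{-4}$, we have $J\le C\log\log T$.

Put $L_j=F_j/\sigma(t_j)$. By Lemma~\ref{lem:slope}, $F$ is comparable to $F_j$ on $B_{t_j}(x,c_1L_jF_j)$, for some $c_1>0$. If $Y_1$ is large, this ball lies in $\{F\ge Y_0\sigma\}$. By \eqref{eq:L},
\[
L_j^2\ge c\min\{(1+\theta)^jL_0^2,\ \log T\}.
\]
Choose
\[
D_j^2=D_0^2+K_1j,\qquad D_0^2=\min\{c_2L_0^2,\ A'\log\log T\}.
\]
The large constant $K_1$ is fixed below. For small $c_2$, and then large $Y_1$ and $T$, the number $D_0$ is as large as we wish and $4D_j\le c_1L_j$ for all $j$.

Let $B_j=B_{t_j}(x,D_jF_j)$ for $j<J$, and let $B_J=B_{-T}(x,2D_{J-1}F_{J-1})$. During one step, distances from $x$ to points of $B_j$ change by at most $CF_j$ \cite[Lemma~8.3(b)]{Per02}. The radius of $B_{j+1}$ exceeds that of $B_j$ by at least $\theta D_jF_j/3$. Hence, for each $y\in B_j$,
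\begin{equation}\label{eq:nested}
B_{t_{j+1}}(y,G_jF_{j+1})\subset B_{j+1},\qquad G_j=\theta D_j/10 .
\end{equation}

Choose $\gamma>0$ with $\gamma_0G_j^2=2\gamma D_j^2$, and put $\delta_j=e^{-\gamma D_j^2}$ and $b=1/(2n+4)$. We claim that the following holds on $B_j$ at time $t_j$, in the metric scaled so that $F_j=1$:
\begin{equation}\label{eq:H}
|\nabla^i\Rm|\le K\ \ (i\le2),\qquad\sup_y\int_{B(y,1)\cap B_j}\dd\le\delta_j,\qquad\sqrt\dd\le\delta_j^b .
\end{equation}
For $j=J$ this follows from \ref{B4} if $A''$ is large, because $D_J^2\le C(A',K_1)\log\log T$. In this case the derivative bounds hold with $2K_0$.

Suppose that \eqref{eq:H} holds for $j+1$. By \eqref{eq:nested} we can apply Lemma~\ref{lem:step} at each $y\in B_j$, at scale $F_{j+1}$. Passing to scale $F_j$ costs a bounded factor in $\dd$, which we include in $\Lambda$. We obtain the first bound in \eqref{eq:H}. The integrals are bounded by
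\[
\Lambda\big(e^{-\gamma K_1}\delta_j+\delta_j^2\big),
\]
which is at most $\delta_j$ if $K_1$ and $D_0$ are large. Similarly,
\[
\sqrt\dd\le\Lambda\big(e^{-b\gamma K_1}\delta_j^b+\delta_j^{2b}\big)\le\delta_j^b .
\]
This proves the claim. At $j=0$ it gives $\sqrt{\dd(x,t_0)}\le e^{-b\gamma D_0^2}$. This implies \eqref{eq:main} if $A'$ is large.
\end{proof}

We will use the theorem in the following form. Let $z$ be the coordinate on $\R^{k-r}$. Fix $A$ large, and fix $Y\ge Y_1$ so large that the error in \eqref{eq:main} changes $R$ by at most one percent on $\{F\ge Y\sigma\}$. For very negative $t$, put
\[
T=|t|(\log|t|)^2,\qquad\Phi=\Phi_T,\qquad q_0=\Phi^{-1}(p_0).
\]
By Lemma~\ref{lem:worldline}, at all times in $[2t,t/2]$ the estimate \eqref{eq:main} holds on the whole region
\begin{equation}\label{eq:region}
\{F\ge Y\sigma\}\cap\{|z-z(q_0)|\le\sqrt T\}.
\end{equation}
We know that $|t|R(p_0,t)\to m/2$. Following $q_0$ from time $-T$, we see from \eqref{eq:main} and \eqref{eq:neck} that $F(q_0,\cdot)^2\ge|\cdot|$ up to time $t/2$. By Lemma~\ref{lem:slope},
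\begin{equation}\label{eq:far}
d_t\big(q_0,\{F\le3Y\sigma\}\big)\ge c\sqrt{|t|\log|t|}.
\end{equation}

\section{Full rank forces compactness}\label{sec:caps}

\subsection{Two estimates beyond the necks}
The following lemmas hold on any asymptotically cylindrical flow.

\begin{lemma}\label{lem:lower}
Let $\V\subset M\times(-\infty,t_0)$ be open, with $B_t(p_0,c\sqrt{|t|\log|t|})\subset\V_t$. Let $\lambda$ be a $C^1$ function with $\Box\lambda\ge-2/n$ weakly and $|\lambda|\le CD^2$. If $R^{-1}<\lambda$ on $\partial\V$, then $R^{-1}\le\lambda$ outside $\V$.
\end{lemma}

\begin{proof}
Put $w=(R^{-1}-\lambda)_+$ outside $\V$, and $w=0$ on $\V$. By \eqref{eq:invR}, $w$ is a subsolution of the heat equation. By Lemma~\ref{lem:center}, $w\le CD^2$.

Suppose that $w\le CD^{2\alpha}$ for some $\alpha\in[0,1]$. Let $s\le-2D(p,t)^2$. By Lemma~\ref{lem:center} and \eqref{eq:conc}, there is a fixed $c'>0$ such that
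\[
w(p,t)\le C\int_{\{d_s(\cdot,p_0)\ge c\sqrt{|s|\log|s|}\}}D(\cdot,s)^{2\alpha}\,d\nu_{p,t;s}\le C|s|^{\alpha-c'} .
\]
If $\alpha<c'$, we let $s\to-\infty$ and obtain $w=0$. Otherwise we take $s=-2D(p,t)^2$ and obtain $w\le CD^{2(\alpha-c')}$. After finitely many steps we are in the first case.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $\lambda>0$ have polynomial growth. Let $\zeta$ be smooth with values in $[0,1]$, and let $\C$ be a closed subset of spacetime. Suppose that
\begin{equation}\label{eq:zeta}
\zeta R^{-1}\le\lambda,\qquad|\Box\zeta|\le C\lambda^{-1}\mathbf 1_\C,\qquad\Box(\zeta R^{-1})\le-\tfrac2n\zeta+C\mathbf 1_\C .
\end{equation}
If $\zeta(p,t)=1$ and $\int\lambda\,d\nu_{p,t;t-\tau}\le\tau/(2n)$, then
\begin{equation}\label{eq:hit}
\int_{t-\tau}^t\int_{\C_s}\big(\lambda^{-1}+\tau^{-1}\big)\,d\nu_{p,t;s}\,ds\ge c .
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu_s=\nu_{p,t;s}$, and let $I$ be the left side of \eqref{eq:hit}. The second inequality in \eqref{eq:zeta} gives $\int\zeta\,d\nu_s\ge1-CI$ for $s\in[t-\tau,t]$. The first and third then give
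\[
0\le R^{-1}(p,t)\le\frac\tau{2n}-\frac{2\tau}n(1-CI)+C\tau I .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compact}}
Put $R_*=m(m-1)$. Let $\V_t$ be the component containing $p_0$ of
\[
\{R(\cdot,t)<R_*(2Y\sigma(t))^{-2}\}.
\]
Since $r=k$, the region \eqref{eq:region} is compact, and the superlevel sets of $F$ are connected. By \eqref{eq:neck} and \eqref{eq:main},
\begin{equation}\label{eq:sandwich}
\Phi(\{F\ge3Y\sigma\})\subset\V_t\subset\Phi(\{F>Y\sigma\}).
\end{equation}
This holds with the same $\Phi$ for nearby times. So the boundary of the open set $\V=\bigcup_t\V_t\times\{t\}$ lies in the images of $\{Y\sigma\le F\le3Y\sigma\}$. By \eqref{eq:far}, Lemma~\ref{lem:lower} applies with $\lambda=40Y^2\sigma(t)^2$. We conclude that
\begin{equation}\label{eq:Rlower}
R^{-1}\le\lambda\quad\text{outside }\V .
\end{equation}

Choose a cutoff function $\chi$ with $\chi=0$ on $(0,R_*(5Y)^{-2}]$ and $\chi=1$ on $[R_*(4Y)^{-2},\infty)$. Define
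\begin{equation}\label{eq:defzeta}
\begin{gathered}
\zeta=\chi(\sigma^2R)\ \text{ on }\V,\qquad\zeta=1\ \text{ outside }\V,\\
\C=\V\cap\{R_*(5Y)^{-2}\le\sigma^2R\le R_*(4Y)^{-2}\}.
\end{gathered}
\end{equation}
Then $\zeta=1$ near $\partial\V$, so $\zeta$ is smooth. On $\C$ we have $R\asymp\sigma^{-2}$, $|\Ric|\le C\sigma^{-2}$ and $|\nabla R|\le C\sigma^{-3}$. Together with \eqref{eq:invR} and \eqref{eq:Rlower}, this gives \eqref{eq:zeta}.

Take $\tau=200nY^2\sigma(t)^2$. By Lemma~\ref{lem:hit},
\[
\int_{t-\tau}^t\nu_{p,t;s}(\C_s)\,ds\ge c\tau\qquad\text{for every }p\notin\V_t .
\]
Integrate over $p$ and use \eqref{eq:mass} and Lemma~\ref{lem:volume}. We obtain
\[
\Vol_t(M\setminus\V_t)\le C\sup_{s\in[t-\tau,t]}\Vol_s(\C_s)\le C\sigma^m\ell^k=o(\Vol O).
\]
So $(M,g(t))$ has finite volume. It is also complete and noncollapsed, with bounded curvature, so it is compact.

On $\{F\ge(\log|t|)^{1/4}\sigma\}$ the error in \eqref{eq:main} is $o(1)$. The rest of $O$ has volume $o(\Vol O)$ by Lemma~\ref{lem:volume}. Hence $\Vol_t\V_t=(1+o(1))\Vol O$, which completes the proof. \qed

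\section{Properties of the soliton}\label{sec:solitons}

Let $(M,g,f)$ be a steady soliton whose flow is asymptotically $(n,k)$-cylindrical. In particular, it has bounded curvature. The function $f_t=f\circ\psi_t$ satisfies
\begin{equation}\label{eq:ft}
\partial_tf_t=R-1,\qquad\Box f_t=-1,\qquad\nabla R=-2\Ric(\nabla f_t).
\end{equation}
Thus $f_t(p_0)=|t|+O(\log|t|)$. Compact steady solitons are Ricci-flat, so Theorem~\ref{thm:compact} gives $\rank\Q\le k-1$. From now on we assume that $r=\rank\Q=k-1\ge1$. Then the model is $O\times\R$.

\subsection{The potential is proper}
We first identify the direction of $\nabla f$.

\begin{lemma}\label{lem:direction}
After possibly replacing $z$ by $-z$, we have $|\Phi^*df_t-dz|_{\tg(t)}\le(\log T)^{C-A}$ on the region \eqref{eq:region}, where $C$ is independent of $A$.
\end{lemma}

\begin{proof}
Consider the point $(o,-T)$. By \ref{B3}, $\widetilde{\Ric}\ge c(T\log T)^{-1}$ on $\partial_z^\perp$, while $\widetilde{\Ric}(\partial_z)=0$. On the other hand, $|\Ric(\nabla f_{-T})|\le CT^{-3/2}$ by \eqref{eq:ft}, and $|\nabla f_{-T}|^2=1-O(1/T)$. So \ref{B4} gives $|\Phi^*df_{-T}\mp dz|\le(\log T)^{2-A}$ at this point. Since $|\nabla^2f_{-T}|\le C/T$ and $dz$ is parallel, the same bound holds up to a constant on $B_{-T}(o,A\sqrt T)$.

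Now follow the worldline of a point of the region. We have $\partial_t\,df_t=dR=O(F^{-3})$. By \eqref{eq:neck}, norms of covectors grow by at most the factor $\exp(C\int F^{-2}dt)\le(\log T)^C$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steady}]
For large $s$, let $\gamma(s)$ be the point with $f=s$ on the trajectory of $\nabla f$ through $p_0$. Let $V_s$ be the component containing $\gamma(s)$ of
\[
\{f=s\}\cap\{R<R_*(2Y\sigma(s))^{-2}\},
\]
and put $V=\bigcup_{s>s_0}V_s$, for a large $s_0$.

Choose $t$ with $f_t(p_0)=s$. The map $\psi_t\circ\Phi$ embeds the region \eqref{eq:region} in $(M,g)$. By Lemma~\ref{lem:direction}, for $|s'-s|\le\sqrt T/2$ the level set $\{f=s'\}$ pulls back to a graph of slope $o(1)$ over $\{F\ge Y\sigma\}\subset O$. As in \eqref{eq:sandwich}, $V_{s'}$ contains the part of this graph over $\{F\ge3Y\sigma\}$, and is contained in the part over $\{F>Y\sigma\}$. By Lemma~\ref{lem:volume}, and as in Section~\ref{sec:caps},
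\begin{equation}\label{eq:Vs}
\diam V_s\le C\ell(s),\qquad\Vol V_s=(1+o(1))\Vol(O,\tg(t)).
\end{equation}
Moreover, $V$ is open and $V\cap\{f\le s\}$ is relatively compact.

Let $\eta(s)=C_0+40Y^2\sigma(s)^2$ for $s\ge s_0$, and extend it linearly and $C^1$ to $s<s_0$. For large $s_0$, the function $\eta$ is concave and $0<\eta'\le1/n$. By \eqref{eq:ft}, $\lambda=\eta(f_t)$ satisfies $\Box\lambda\ge-1/n$. Choose $C_0$ so large that $R^{-1}<\eta(f)$ on the compact set $\overline V\cap\{f\le s_0+2\}$. Then $R^{-1}<\eta(f)$ on all of $\partial V$. By \eqref{eq:far}, Lemma~\ref{lem:lower} applies to $\V_t=\psi_t^{-1}(V)$, and gives
\begin{equation}\label{eq:steadylower}
R^{-1}\le\eta(f)\quad\text{on }M\setminus V .
\end{equation}
In particular $\eta(f)>0$ on $M$, so $f$ is bounded below.

Define $\zeta$ and $\C$ on $M$ by \eqref{eq:defzeta}, with $V$ in place of $\V$ and with $\sigma=\sigma(f)$. On the compact set $\overline V\cap\{f\le s_0+2\}$, modify $\zeta$ so that it is smooth and equal to $1$ near $\partial V$, and add this set to $\C$. Then \eqref{eq:zeta} holds for the pullbacks by $\psi_t$.

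Let $s$ be large, let $p\notin V$ satisfy $f(p)\le s$, and put $\tau=400nY^2\sigma(s)^2$. Write $\nu^a=(\psi_{-a})_*\nu_{p,0;-a}$, a probability measure on $(M,g)$. By \eqref{eq:ft}, $\int f\,d\nu^a=f(p)+a$. Jensen's inequality gives
\[
\int\eta(f)\,d\nu^\tau\le\eta(2s)\le\tau/(2n).
\]
So Lemma~\ref{lem:hit} applies. By \eqref{eq:conc}, the set $\{f>3s\}$ contributes $o(1)$ to \eqref{eq:hit}. Therefore
\begin{equation}\label{eq:steadyhit}
\int_0^\tau\int_{\C\cap\{f\le3s\}}\big(\eta(f)^{-1}+\tau^{-1}\big)\,d\nu^a\,da\ge c .
\end{equation}

We draw two conclusions. First, $\nu^a(\C\cap\{f\le3s\})\ge c/\tau$ for some $a\le\tau$. Since the curvature and $|\nabla f|$ are bounded, Laplacian comparison gives $\int d(p,\cdot)\,d\nu^a\le C\tau$. By \eqref{eq:conc},
\[
d\big(p,\ \C\cap\{f\le3s\}\big)\le C\tau\le Cs/\log s .
\]
So $\{f\le s\}$ is bounded, and $f$ is proper. Now take $s=f(p)$, and use \eqref{eq:Vs} and $|\nabla f|\le1$. We find that every point of $\{f=s\}$ is within distance $o(s)$ of $\gamma(s)$. Since $|\gamma'|\to1$, it follows that $f/d(\cdot,p_0)\to1$ and that the asymptotic cone is a ray.

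Second, integrate \eqref{eq:steadyhit} over $p$, and use \eqref{eq:mass}, Lemma~\ref{lem:volume} and $m\ge2$. This gives
\[
\Vol(\{f\le s\}\setminus V)\le C\sigma(s)^2\Big(1+\int_{s_0}^{3s}\sigma(a)^{m-2}\ell(a)^r\,da\Big)
=o\big(s^{1+m/2}\ell(s)^r\big).
\]
On $V$ we have $|\nabla f|\to1$. The volume asymptotics now follow from the coarea formula, \eqref{eq:Vs} and Lemma~\ref{lem:volume}.

Finally, if $\Ric\ge0$ then $f$ is convex. Hence $|\nabla f|(x)\ge(f(x)-f(p_0))/d(x,p_0)\to1$, and $R\to0$.
\end{proof}

\subsection{Curvature decay in dimension four}
Let $n=4$, $k=2$ and $\Q\ne0$. Then $\rank\Q=1$, so Theorem~\ref{thm:steady} applies. The oval $O$ is a rotationally symmetric $\kappa$-solution on $\sph^3$. By \cite{ABDS22} it has the following properties.
\begin{itemize}
\item Each tip is at distance $(2+o(1))\ell(t)$ from the central orbit.
\item $F^2=2|t|-y^2/(2\log|t|)+o(|t|)$, where $y$ is the distance from that orbit.
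\item At each tip, $\sigma^{-2}\tg$ converges to the Bryant soliton with maximal scalar curvature $1$.
\end{itemize}

On the $3d$ Bryant soliton with maximal scalar curvature $b$, the ratio $|\nabla R|/R^2$ tends to $b^{-1/2}$ at infinity. Consider the points of $V$ where $F=L\sigma$. There $R\approx2(L\sigma)^{-2}$, and the error in \eqref{eq:main} is much smaller than $1/L$. Hence at these points
\begin{equation}\label{eq:slope4}
\limsup_{f\to\infty}\Big|\frac{|\nabla R|}{\sigma(f)R^2}-1\Big|\longrightarrow0\qquad\text{as }L\to\infty .
\end{equation}

\begin{lemma}\label{lem:nosmall}
There is $\delta>0$ such that no point $x$ with $f(x)$ large is the center of a $\delta$-neck at a scale $a\le\sigma(f(x))$.
\end{lemma}

\begin{proof}
Fix $L$ large. Then choose $\varepsilon\ll1/L$, and let $\delta$ be given by \ref{B5}. Suppose that $x$ is such a point, and put $s=f(x)$. By Lemma~\ref{lem:center}, the $H_n$-centers of $(x,0)$ at very early times are centers of $\delta$-necks. After a time shift, \ref{B5} shows that $x_\tau=\psi_{-\tau}(x)$ is the center of an $\varepsilon$-neck at scale $\sqrt{a^2+\tau}$, for every $\tau\ge0$.

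Choose $\tau$ with $a^2+\tau=L^2\sigma(s)^2/2$. Then $f(x_\tau)=(1+o(1))s$ and $R(x_\tau)\approx2(L\sigma(s))^{-2}$. By \eqref{eq:steadylower}, $x_\tau\in V$, and $F\approx L\sigma$ there. So \eqref{eq:slope4} gives $|\nabla R|\ge cR^{3/2}/L$ at $x_\tau$. On an $\varepsilon$-neck, $|\nabla R|\le C\varepsilon R^{3/2}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:decay}
$|\Rm|\to0$ at infinity.
\end{lemma}

\begin{proof}
Suppose that $x_j\to\infty$ and $|\Rm|(x_j)\ge c$. A subsequence of $(M,g,f-f(x_j),x_j)$ converges to a nonflat steady soliton $M_\infty$ with bounded curvature. Its Nash entropies are at least $\log(2/e)$, the entropy of $\R^2\times\sph^2$.

By \cite{BCDMZ22}, the tangent flow at infinity of $M_\infty$ is a nontrivial flat cone, or a quotient of $\R\times\sph^3$ or $\R^2\times\sph^2$. (The structure theory used there applies to complete flows with bounded curvature by \cite[Appendix~A]{Bam21}.) Nontrivial quotients have density at most $1/2<2/e$, so they do not occur. If the tangent flow were $\R^2\times\sph^2$, then $M$ would contain $\delta$-necks at a fixed scale near $x_j$, contrary to Lemma~\ref{lem:nosmall}. So the tangent flow is $\R\times\sph^3$, and $M_\infty=\Bry^4$ by \cite{CL26}. The potential of $\Bry^4$ has exactly one critical point, which is a nondegenerate minimum.

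At every critical point of $f$ we have $R=1$. Applying the above to a sequence of critical points, we see that all critical points above some level $s_1>\min f$ are nondegenerate local minima. Since $f$ is proper, such a minimum would create a new component of the sublevel sets, and this component could never merge with another one. As $M$ is connected, there are no critical points above $s_1$. But the critical point of $M_\infty$ produces critical points of $f$ at bounded distance from $x_j$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:rate}
$|\Rm|\le C\sigma(f)^{-2}$ outside a compact set.
\end{proposition}

\begin{proof}
Suppose that $x_j\to\infty$ and $N_j=|\Rm|(x_j)\sigma(f(x_j))^2\to\infty$. We pick points as follows. If some point $x'$ has
\[
|f(x')-f(x)|\le\sqrt{N_j}/|\Rm|(x)\quad\text{and}\quad|\Rm|(x')>4|\Rm|(x),
\]
we replace $x$ by $x'$. Starting from $x_j$, this process stops at a point $y_j$, and it changes $f$ by $o(\sigma(f(x_j))^2)$. Put $Q_j=|\Rm|(y_j)$. Then $Q_j\sigma(f(y_j))^2\to\infty$, and $Q_j\to0$ by Lemma~\ref{lem:decay}.

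Since $|\nabla f|\le1$, the flows $Q_jg(t/Q_j)$ based at $y_j$ subconverge to a nonflat, noncollapsed, eternal flow with bounded curvature. In the rescaled metrics, the functions $\sqrt{Q_j}(f-f(y_j))$ have gradients of norm tending to $1$ and Hessians tending to $0$. So the limit is $N^3\times\R$, where $N$ is an eternal $3d$ $\kappa$-solution. By \cite{Bre20}, $N$ is the Bryant soliton. Thus $M$ has $\delta$-necks near $y_j$ at scale $CQ_j^{-1/2}\ll\sigma(f(y_j))$. This contradicts Lemma~\ref{lem:nosmall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4d}]
The flow of a steady soliton is not the shrinking cylinder. If $\Q=0$, then \ref{B1} gives a subset of infinite volume on which $R\ge c$. So $R$ does not tend to zero.

Let $\Q\ne0$, and let $s_j=f(x_j)\to\infty$. If $R(x_j)\sigma(s_j)^2\to0$, then $x_j\in V$ by \eqref{eq:steadylower}, and $F/\sigma\to\infty$ there. By Theorem~\ref{thm:necks}, Lemma~\ref{lem:modelneck} and Shi's estimates, $(M,R(x_j)g,x_j)$ converges to $\R^2\times\sph^2$.

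Suppose instead that $R(x_j)\sigma(s_j)^2\ge c$. By Proposition~\ref{prop:rate}, the flows rescaled by $\sigma(s_j)^{-2}$ subconverge to a nonflat eternal flow with bounded curvature. As above, this limit is $\Bry^3\times\R$, and the level sets $\{f=s_j\}$ converge to $\Bry^3\times\{0\}$. Let $b$ be its maximal scalar curvature. Points of the limit far from the axis correspond to points of $V$, by \eqref{eq:steadylower}. So \eqref{eq:slope4} gives $b=1$. This proves (3). It also shows that $\max_{\{f=s\}}R=(1+o(1))\sigma(s)^{-2}$, which together with Theorem~\ref{thm:steady} proves (1).

The same convergence shows that every point of $\{f=s\}\setminus V_s$ lies in a Bryant cap of diameter $O(\sigma(s))$ attached to one of the two ends of the tube $V_s$. Hence $\{f=s\}$ is a $3$-sphere. By \eqref{eq:main} and Lemma~\ref{lem:direction}, its diameter is $(1+o(1))\diam O=(4+o(1))\sqrt{s\log s}$. Finally,
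\[
\Vol(O,\tg(-s))=(1+o(1))\,4\pi s^{3/2}\sqrt{\log s}\int_{-2}^2\Big(2-\frac{y^2}2\Big)dy
=(1+o(1))\frac{64\pi}3s^{3/2}\sqrt{\log s}.
\]
The rest of (2) now follows from Theorem~\ref{thm:steady}.
\end{proof}

\appendix
\section{A local stability estimate}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
If $\varepsilon_0$ is small, then at time $0$ the metric $g$ is $2$-bi-Lipschitz to $\tg$ on $U$, and $|\Rm|\le C(K_0)$ there. By pseudolocality in the form \cite{Lu10}, there is $\theta=\theta(n,K_0)$ such that $|\Rm|\le C(K_0)$ on $B(x,G-1)\times[0,\theta']$. Any smaller $\theta$ works as well.

If $\theta'\ge\theta/2$, Shi's estimates bound $|\nabla^i\Rm|(x,\theta')$ in terms of $K_0$ and $\theta$ only. If the initial derivative bounds hold with $2K_0$, the same follows from the version of these estimates with initial bounds \cite[Theorem~3.29]{MT07}. This determines $K$ and proves the last assertion. The latter version also gives $|\nabla^i\Rm|\le C(K)$ for $i\le2$ on $B(x,G-2)\times[0,\theta']$. On this set the metrics are uniformly equivalent, and $\dd\le C$.

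Subtract the evolution equations of the two flows, as in \cite{Kot14}. We obtain
\begin{equation}\label{eq:system}
\begin{gathered}
|\partial_th|+|\partial_t\Gamma|\le C(|h|+|Z|),\\
|\partial_tZ-\Delta Z-\operatorname{div}W|\le C\sqrt\dd,\qquad|W|\le C(|h|+|\Gamma|).
\end{gathered}
\end{equation}
Here $W^a=g^{ab}\nabla_bS-\tg^{ab}\tilde\nabla_bS$, where $S=(\widetilde{\Rm},\tilde\nabla\widetilde{\Rm})$.

Let $d=d_{\tg(0)}(x,\cdot)$ and $\phi=\gamma_1d^2/(2\theta-t)$. Let $\chi$ be a Lipschitz cutoff function equal to $1$ on $B(x,G-4)$ and supported in $B(x,G-3)$. Integrate \eqref{eq:system} by parts, and absorb the terms containing $\nabla Z$. This gives
\[
\frac d{dt}\int\dd\,\chi^2e^{-\phi}
\le\int\big(C+C|\nabla\phi|^2-\partial_t\phi\big)\,\dd\,\chi^2e^{-\phi}+C\int_{\operatorname{supp}\nabla\chi}e^{-\phi}.
\]
For small $\gamma_1$ we have $C|\nabla\phi|^2\le\partial_t\phi$. Since $\Ric_{\tg}\ge0$, volumes and covering numbers grow at most polynomially. So the last integral is at most $Ce^{-\gamma_0G^2}$, and the initial energy is at most $CE$. By Gronwall's inequality, $\int_{B(x,2)}\dd\le CE'$ at every time in $[0,\theta']$.

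Finally, $|\nabla Z|\le C(1+|\Gamma|)\le C$. Interpolating between this bound and the $L^2$ bound gives $|Z|(x,t)\le CE'^{1/(n+2)}$. Integrating the first inequality in \eqref{eq:system} along the worldline of $x$ gives the pointwise bound for $\dd$.
\end{proof}

\end{document}
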